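\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\Sp{\operatorname{Sp}}
\newcommand\Id{\operatorname{Id}}
\newcommand\ind{\operatorname{ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\ii{\mathrm{i}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}

\begin{document}
\title{Sharp convexity assumptions for the bifurcation of eigenvalues along symplectic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be a path in $\Sp(2n,\R)$ solving $\gamma'(t)=JA(t)\gamma(t)$. For continuous $A$ satisfying a strict convexity assumption, Chang, Long and Wang extended the Krein--Lyubarskii theorem on the branching of eigenvalues. They deduced Ekeland's statement that the set $D$ of times at which $\gamma(t)$ has a Krein indefinite eigenvalue is discrete. We let $A$ be merely integrable and positive definite almost everywhere, with unbounded condition number $\kappa(A)$, and we find the exact threshold for both results. The set $D$ is discrete if $\|A\|\kappa(A)^{\lfloor(n-1)/2\rfloor}$ is locally integrable, and the branching asymptotics hold if $\|A\|\kappa(A)^{n-1}$ is locally integrable. Neither power can be replaced by a function of slower growth. In particular, Ekeland's statement needs no condition on $\kappa(A)$ for $n\le2$, while for $n\ge3$ it fails for a smooth $A$ which is positive definite at all times but one. For bounded $\kappa(A)$ we also bound the number of points of $D$, uniformly in the path.
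\end{abstract}

\section{Introduction}
\subsection{The model and the main assumption}
The object of this paper is the linear Hamiltonian system
\begin{equation}\label{eq:ode}
\gamma'(t)=JA(t)\gamma(t),\qquad \gamma(0)\in\Sp(2n,\R),\qquad J=\begin{bmatrix}0&\Id_n\\-\Id_n&0\end{bmatrix},
\end{equation}
where $A$ is a locally integrable function on $\R$ with values in the real symmetric matrices. A typical example is the monodromy matrix of a periodic system depending on a parameter $t$. If the Hamiltonian of that system increases with $t$, then $A\ge0$.

Let $U$ be the unit circle, let $G=-\ii J$, and let $(x,y)_G=\langle Gx,y\rangle$ be the Krein form on $\CC^{2n}$. An eigenvalue $\omega\in U$ of a symplectic matrix is called Krein positive definite, negative definite or indefinite according to the type of this form on its generalized eigenspace. By the Krein--Moser theorem (see \cite[Chapter~1]{Eke}), stability can be lost only through a Krein indefinite eigenvalue. This explains the interest of the set
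\[
D=\{t:\gamma(t)\text{ has a Krein indefinite eigenvalue on }U\}.
\]
Ekeland \cite[Section~1.3]{Eke} stated that $D$ is discrete when $A$ is continuous and positive definite, and withdrew the proof in an erratum. Chang, Long and Wang \cite[Theorem~1.1]{CLW} proved the statement under the assumption
\begin{equation}\label{eq:clw}
A\text{ is continuous, and }A(t)>0\text{ on }\ker(\omega-\gamma(t))\text{ for all }t\in\R\text{ and }\omega\in U.
\end{equation}

We show that continuity is not needed, and we determine how fast the convexity may degenerate. For an invertible matrix $B$, put $\kappa(B)=\|B\|\,\|B^{-1}\|$. Our main assumption concerns a time $t_0$ and an exponent $p\ge0$. We say that $(C_p)$ \emph{holds at} $t_0$ if $A\ge0$ almost everywhere near $t_0$, the matrix $B(t)=\int_{t_0}^tA(u)\,du$ is invertible for $t\ne t_0$ near $t_0$, and
\[
\lim_{t\to t_0}\|B(t)\|\,\kappa(B(t))^p=0.\tag{$C_p$}
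\]
This allows $A(t)$ to be singular for all $t$. For a non-decreasing $\psi:[1,\infty)\to[1,\infty)$, we also consider the global assumption
\[
A>0\text{ almost everywhere, and }\|A\|\,\psi(\kappa(A))\in L^1_{\mathrm{loc}}(\R).\tag{$I_\psi$}
\]
If $\liminf_{K\to\infty}\psi(K)/K^p>0$, then $(I_\psi)$ implies $(C_p)$ at every time. Indeed, integrating over the interval between $t_0$ and $t$, we get from H\"older's inequality that
\begin{equation}\label{eq:holder}
\|B\|\,\kappa(B)^p\le\Big(\int\|A\|\Big)^{p+1}\Big(\int\frac{\|A\|}{\kappa(A)}\Big)^{-p}\le\int\|A\|\,\kappa(A)^p .
\end{equation}

\begin{theorem}\label{thm:ekeland}
Let $p_n=\lfloor(n-1)/2\rfloor$.
\begin{itemize}
\item[a)] If $(C_{p_n})$ holds at $t_0$, then $t_0$ is not an accumulation point of $D$.
\item[b)] The set $D$ is discrete for all systems \eqref{eq:ode} satisfying $(I_\psi)$ if and only if
\[
\liminf_{K\to\infty}\psi(K)/K^{p_n}>0 .
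\]
If this lower limit vanishes, there is a counterexample with $A\in C^\infty$ and $A(t)>0$ for all $t\ne0$.
\end{itemize}
\end{theorem}

As in \cite{CLW}, discreteness comes from a description of the way in which an eigenvalue on $U$ branches. Krein and Lyubarskii \cite{KL} treated perturbations of positive type which are linear in the parameter. They showed that a Jordan block of size $k$ produces a regular star of $k$ eigenvalues, and that the branches tangent to $U$ stay on $U$ and are Krein definite. Theorem~1.3 of \cite{CLW} establishes this picture, with explicit leading coefficients, under \eqref{eq:clw}. Second order terms at a double eigenvalue are studied in \cite{KY,CY}. Related expansions for a fixed direction of perturbation are given in \cite{MBO} for general matrices and in \cite{MX} for Hamiltonian matrices. In our situation the direction of $B(t)$ need not converge, and it may approach the boundary of the cone of definite matrices.

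We need some notation. Let $\omega\in U$ be an eigenvalue of $\gamma_0=\gamma(0)$, with generalized eigenspace $\cE$. On $\cE$ we write $\gamma_0=\omega e^{\ii N}$, where $N$ is nilpotent and self-adjoint for the Krein form. Let $m_k$ be the number of Jordan blocks of $N$ of size $k$. We call $k$ a \emph{size} if $m_k>0$. Put
\[
V_k=\ker N\cap N^{k-1}\cE,\qquad X_k(N^{k-1}\zeta,\eta)=(\zeta,\eta)_G\quad\text{for }N^{k-1}\zeta,\ \eta\in V_k .
\]
Then $X_k$ is a Hermitian form of rank $m_k$ on $V_k$. We write $\ind_+$ for the positive index of inertia. If $B(t)=\int_0^tA$ is definite, then the polynomial
\[
a\mapsto\det\big(\langle B(t)\cdot,\cdot\rangle|_{V_k}-aX_k\big)
\]
has exactly $m_k$ roots $a_{k,1}(t),\dots,a_{k,m_k}(t)$, all real and non-zero. Let $z_{k,r,l}(t)$, $1\le l\le k$, be the $k$-th roots of $a_{k,r}(t)$. Finally, a matrix close to $\gamma_0$ has $\sum_kkm_k$ eigenvalues close to $\omega$, counted with multiplicity. We write them as $\omega e^{\ii\theta}$ with small $\theta\in\CC$, and we call these numbers $\theta$ the \emph{angles} of the matrix. Real angles correspond to eigenvalues on $U$.

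\begin{theorem}\label{thm:KL}
Consider the system \eqref{eq:ode} and an eigenvalue $\omega\in U$ of $\gamma(0)$.
\begin{itemize}
\item[a)] Assume $(C_{p_n})$ at $0$. For small $t\ne0$, no angle of $\gamma(t)$ vanishes. An eigenvalue with a real angle $\theta$ is Krein positive definite if $t\theta>0$, and Krein negative definite if $t\theta<0$. The number of angles with $\pm\theta>0$ equals $\sum_k\ind_+\big((\pm1)^k\,tX_k\big)$.
\item[b)] Assume $(C_{n-1})$ at $0$. For each small $t\ne0$ the angles can be labelled $\theta_{k,r,l}(t)$ so that
\begin{equation}\label{eq:star}
\lim_{t\to0}\frac{\theta_{k,r,l}(t)}{z_{k,r,l}(t)}=1 .
\end{equation}
For small $t\neq 0$, the angle $\theta_{k,r,l}(t)$ is real if and only if $z_{k,r,l}(t)$ is real.
\item[c)] If $\liminf_{K\to\infty}\psi(K)/K^{n-1}=0$, then \eqref{eq:star} fails for some system satisfying $(I_\psi)$, with $A\in C^\infty$ and $A(t)>0$ for all $t\ne0$.
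\end{itemize}
\end{theorem}

\begin{remark}
These theorems contain Theorems~1.1 and~1.3 of \cite{CLW}. By Lemma~\ref{lem:frame}, a time-dependent symplectic conjugation turns \eqref{eq:clw} locally into positive definiteness of $A$. Then $(C_p)$ holds for all $p$, and $a_{k,r}(t)/t$ converges to the coefficient found in \cite{CLW}.
\end{remark}

Our last result gives the size of $D$ in the two extreme cases, where $\kappa(A)$ is bounded and where it is unrestricted.

\begin{theorem}\label{thm:size}
Assume that $A>0$ almost everywhere.
\begin{itemize}
\item[a)] If $\kappa(A)\le K$ almost everywhere on a compact interval $I$, then
\[
\sharp(D\cap I)\le c_nK^{2n-1}\Big(1+\int_I\|A(t)\|\,dt\Big),
\]
where $c_n$ depends only on $n$. For $n\ge3$, the factor $K^{2n-1}$ cannot be replaced by $o(K^{1/2})$.
\item[b)] In general, $D$ is a closed set of measure zero. For $n\ge3$, every closed set of measure zero is contained in the set $D$ of such a system, with bounded $A$.
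\end{itemize}
\end{theorem}
Unlike the exponents in Theorems~\ref{thm:ekeland} and~\ref{thm:KL}, the exponent $2n-1$ is not claimed to be optimal.

The proof in \cite{CLW} expands the characteristic polynomial and approximates $\gamma$ by analytic paths. We instead compare $\gamma(t)$ with $\gamma(0)$ in a single step. A reduction of Birman--Schwinger type gives a Hermitian eigenvalue problem in which the errors are small relative to the perturbation, even when the perturbation is nearly singular. The Krein type is then the sign of a derivative, which is a classical idea (see \cite{KM}). At $\omega=\pm1$ the Jordan blocks can be twice as long as elsewhere. There we use the reality of $A$ to obtain a bilinear identity, which brings the exponent down to $p_n$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the reduction. Parts a) and b) of Theorem~\ref{thm:KL} are proved in Sections~\ref{sec:a} and~\ref{sec:b}. The counterexamples are constructed in Section~\ref{sec:sharp}, and Theorem~\ref{thm:size} is proved in Section~\ref{sec:size}. The appendix deals with the assumption \eqref{eq:clw}.

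\section{Preliminaries}\label{sec:prelim}
\subsection{Notations and definitions}\label{sec:not}
\begin{itemize}
\item We put $\langle x,y\rangle=y^*x$, and $\|\cdot\|$ is the operator norm. Scalars also stand for multiples of the identity. We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if also $Y\lesssim X$.
\item The Krein form is non-degenerate on $\cE$, and $\cE$ is $G$-orthogonal to the other generalized eigenspaces. If $\omega\ne\pm1$, then $\dim\cE\le n$, because $\bar\omega$ has the same multiplicity.
\item A vector $x$ is \emph{isotropic} if $(x,x)_G=0$. For $\mu\in U$ and symplectic $\gamma$, the kernel and the range of $\gamma-\mu$ are $G$-orthogonal. So an eigenvalue $\mu$ without isotropic eigenvectors is semi-simple and Krein definite. Thus $t\in D$ if and only if $\gamma(t)$ has an isotropic eigenvector with eigenvalue on $U$. By compactness, $D$ is closed.
\item Let $C=\Id_n\oplus(-\Id_n)$. The path $C\gamma(-t)C$ solves \eqref{eq:ode} with $CA(-t)C$ in place of $A(t)$, and $C$ reverses the sign of the Krein form. Hence it suffices to prove Theorem~\ref{thm:KL} a) and b) for $t>0$.
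\end{itemize}

\subsection{Cayley coordinates}
The map $R(E)=(1+\frac12JE)(1-\frac12JE)^{-1}$ is a diffeomorphism from the real symmetric matrices $E$ for which it is defined onto the symplectic matrices without the eigenvalue $-1$. For a fixed symplectic $\gamma_0$, differentiation shows that $\gamma(t)=R(E(t))\gamma_0$ satisfies $\gamma'=JA\gamma$ if and only if
\begin{equation}\label{eq:cayley}
E'=L^TAL,\qquad\text{where }L=1+\tfrac12JE .
\end{equation}

\begin{lemma}\label{lem:EB}
Suppose that $A\ge0$ near $0$, and write $\gamma(t)=R(E(t))\gamma(0)$. Then, as $t\downarrow0$,
\[
(1-o(1))B(t)\le E(t)\le(1+o(1))B(t).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:cayley}, $E$ is non-decreasing, and $E(0)=0$. So $|E(u)\xi|^2\le\|E(t)\|\langle E(t)\xi,\xi\rangle$ for $0\le u\le t$. The numbers $\langle E(t)\xi,\xi\rangle^{1/2}$ and $\langle B(t)\xi,\xi\rangle^{1/2}$ are the $L^2(0,t)$ norms of $A^{1/2}L\xi$ and $A^{1/2}\xi$. Hence they differ by at most $\frac12\big(\|E(t)\|\int_0^t\|A\|\big)^{1/2}\langle E(t)\xi,\xi\rangle^{1/2}$.
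\end{proof}

\subsection{Reduction of the eigenvalue problem}
For small $\theta\in\CC\setminus\{0\}$, put $\mu=\omega e^{\ii\theta}$ and
\[
M(\theta)=\tfrac12(\mu+\gamma_0)(\mu-\gamma_0)^{-1}J .
\]
Multiplying out, we find
\begin{equation}\label{eq:BS}
(1-\tfrac12JE)(\mu-R(E)\gamma_0)=J\,(1-EM(\theta))\,J^{-1}(\mu-\gamma_0).
\end{equation}
Let $\theta$ be real and $f=J^{-1}(\mu-\gamma_0)x$. Then $\langle w,f\rangle=\ii(w,(\mu-\gamma_0)x)_G$ for all $w$. Taking $w=Mf$ gives $\langle Mf,f\rangle=-\im(\gamma_0x,\mu x)_G$, so $M(\theta)$ is Hermitian. Taking $w=M'f=-\ii\mu\gamma_0(\mu-\gamma_0)^{-1}x$, and using that the $G$-adjoint of $\mu-\gamma_0$ is $\mu^{-1}-\gamma_0^{-1}$, gives
\begin{equation}\label{eq:Mprime}
(x,x)_G=-\langle M'(\theta)f,f\rangle .
\end{equation}

\begin{lemma}\label{lem:M}
For each size $k$ there are an invertible Hermitian $m_k\times m_k$ matrix $\Xi_k$ and a $2n\times m_k$ matrix polynomial $\Phi_k(\theta)$ with the following properties.
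\begin{itemize}
\item[i)] $M(\theta)-\sum_k\theta^{-k}\Phi_k(\theta)\Xi_k^{-1}\Phi_k(\bar\theta)^*$ is holomorphic at $0$.
\item[ii)] The columns of $\Phi_l(0)$, $l\ge k$, form a basis of $V_k$, in which $X_k$ has the matrix $\Xi_k\oplus0$.
\item[iii)] If $\omega=\pm1$, then $\Phi_k$ is a polynomial in $\ii\theta$ with real coefficients, and $\Xi_k^T=(-1)^k\Xi_k$. In particular, $m_k$ is even when $k$ is odd.
\end{itemize}
\end{lemma}
\begin{proof}
We use the standard normal form of $N$ (see \cite[Chapter~9]{CM}). By the Jacobson--Morozov theorem, there is a representation of $\mathfrak{sl}_2(\R)$ on $\cE$ by $G$-skew-adjoint operators with raising operator $\ii N$. If $\omega=\pm1$, we take it to be real. Let the columns of $Z_k$ be a basis of the lowest weight vectors of weight $1-k$. Then $N^kZ_k=0$, and the columns of all $N^jZ_k$, $0\le j<k$, form a basis of $\cE$. Two weight spaces are $G$-orthogonal unless their weights are opposite. So $Z_l^*GN^jZ_k\neq0$ requires $2j=k+l-2$ and $j<\min(k,l)$, that is, $l=k$ and $j=k-1$. Define
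\[
\Xi_k=Z_k^*GN^{k-1}Z_k,\qquad\Phi_k(\theta)=\sum_{j=0}^{k-1}\theta^jN^{k-1-j}Z_k .
\]
The matrix $\Xi_k$ is Hermitian, it is invertible because the Krein form is non-degenerate, and ii) holds.

Let $\Pi$ be the spectral projection onto $\cE$. By the orthogonality relations,
\[
\Pi G=\sum_k\sum_{j=0}^{k-1}N^jZ_k\,\Xi_k^{-1}(N^{k-1-j}Z_k)^* .
\]
On $\cE$ we have $\frac12(\mu+\gamma_0)(\mu-\gamma_0)^{-1}=\frac1{2\ii}\cot\frac{\theta-N}2$. Since $J=\ii G$, the principal part of $M$ at $0$ is
\[
(\theta-N)^{-1}\Pi G=\sum_k\sum_{j+l<k}\theta^{j+l-k}N^{k-1-l}Z_k\,\Xi_k^{-1}(N^{k-1-j}Z_k)^* .
\]
This proves i). If $\omega=\pm1$, choose $Z_k$ so that $\ii^{1-k}Z_k$ is real. Since $\ii N$ is real, so are $\ii^{-j}N^{k-1-j}Z_k$ and $\ii^k\Xi_k$. This proves iii).
\end{proof}

Given a set $\cK$ of sizes, we put $\Phi=(\Phi_k)_{k\in\cK}$ and $P(\theta)=\bigoplus_{k\in\cK}\theta^k\Xi_k$, and we define $M_0$ by
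\begin{equation}\label{eq:split}
M(\theta)=\Phi(\theta)P(\theta)^{-1}\Phi(\bar\theta)^*+M_0(\theta).
\end{equation}
By Lemma~\ref{lem:M},
\begin{equation}\label{eq:M0}
\|M_0\|+\|\theta M_0'\|\lesssim1+\sum_{\text{sizes }k\notin\cK}|\theta|^{-k}.
\end{equation}

\begin{lemma}\label{lem:red}
Let $E>0$ be small. On the set of small $\theta\ne0$ with $\|E\|\|M_0(\theta)\|<1$, put
\[
Q(\theta)=\Phi(\bar\theta)^*\big(E^{-1}-M_0(\theta)\big)^{-1}\Phi(\theta).
\]
\begin{itemize}
\item[i)] The angles of $R(E)\gamma_0$ in this set are the zeros of $\det(P-Q)$, with multiplicities. Moreover, $0$ is not an angle.
\item[ii)] Let $\theta$ be a real angle in this set, and let $x$ be a corresponding eigenvector. Put $f=J^{-1}(\mu-\gamma_0)x$, $y=Mf$ and $v=P^{-1}\Phi^*f$. Then $f=Ey$ and $y=\Phi v+M_0f$. The map $x\mapsto v$ is an isomorphism from the eigenspace onto $\ker(P-Q)$, and
\begin{equation}\label{eq:krein}
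(x,x)_G=\langle P'v,v\rangle-2\re\langle\Phi'v,f\rangle-\langle M_0'f,f\rangle=\langle(P-Q)'v,v\rangle .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
From \eqref{eq:BS}, \eqref{eq:split} and the identity $\det(1-XY)=\det(1-YX)$, we get
\[
\det(\mu-R(E)\gamma_0)=\frac{\det(1-EM_0)}{\det(1-\frac12JE)}\cdot\frac{\det(\mu-\gamma_0)}{\det P}\cdot\det(P-Q).
\]
The first two factors do not vanish on our set. If $\cK$ contains all sizes, they extend to $\theta=0$ without vanishing, while $P(0)=0$ and $Q(0)>0$. This proves i).

By \eqref{eq:BS}, $x$ lies in the eigenspace if and only if $f=EMf$. By \eqref{eq:split}, this is equivalent to $f=(E^{-1}-M_0)^{-1}\Phi v$ with $v\in\ker(P-Q)$. To get \eqref{eq:krein}, differentiate \eqref{eq:split} and the definition of $Q$, and use \eqref{eq:Mprime}.
\end{proof}

\section{Proof of Theorem~\ref{thm:KL} a)}\label{sec:a}
We first explain the idea. If all blocks had the same size $k$ and $Q$ were constant, \eqref{eq:krein} would give $\theta(x,x)_G=k\langle Qv,v\rangle>0$. A wrong sign therefore requires either a cancellation between blocks of different sizes or a fast variation of $Q$. We show that each of these needs more room than $\CC^{2n}$ offers. In this section $p=p_n$, so that
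\[
2p+1\le n\le2p+2 .
\]

\begin{lemma}\label{lem:key}
Let $E>0$ be real, and let $\|E\|\kappa(E)^p$ be sufficiently small. If $x$ is an eigenvector of $R(E)\gamma_0$ with a real angle $\theta$, then $\theta\,(x,x)_G>0$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:key}}
Suppose the contrary. Then there is a sequence of triples $(E,\theta,x)$ with $\theta(x,x)_G\le0$ and
\[
b=o(\rho^p),\qquad\text{where }b=\|E\|,\quad\rho=1/\kappa(E)\le1 .
\]
We omit the index of the sequence. By Lemma~\ref{lem:red}, $s=|\theta|$ is positive, and it tends to $0$. After passing to a subsequence, each size $k$ satisfies either $s^k\lesssim b$ or $b=o(s^k)$. Let $\cK$ be the set of sizes of the first kind. By \eqref{eq:M0},
\[
\|M_0\|+\|\theta M_0'\|=o(1/b).
\]
Define $f$, $y$ and $v=(v_k)_{k\in\cK}$ as in Lemma~\ref{lem:red}. Since $y-\Phi v=M_0Ey=o(|y|)$ and $\Phi(0)$ is injective, $\cK$ is not empty and $|v|\asymp|y|$. We normalize $|v|=1$ and put $q=\langle Ey,y\rangle$. Then
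\begin{equation}\label{eq:k0}
q\gtrsim\rho b,\qquad|f|^2\le bq,\qquad|Pv|=|\Phi^*f|\lesssim\sqrt{bq}.
\end{equation}
In particular, $(\|M_0\|+\|\theta M_0'\|)|f|^2=o(q)$. Put $\sigma_k=\theta^k\langle\Xi_kv_k,v_k\rangle$ for $k\in\cK$, and $\sigma_k=0$ otherwise. Then
\begin{equation}\label{eq:k1}
\sum_k\sigma_k=\langle Pv,v\rangle=\langle f,y-M_0f\rangle=q+o(q).
\end{equation}
By \eqref{eq:krein}, the inequality $\theta(x,x)_G\le0$ gives
\begin{equation}\label{eq:k2}
\sum_kk\sigma_k\le2\re\langle\theta\Phi'v,f\rangle+o(q)=O\big(s\sqrt{bq}\big)+o(q).
\end{equation}

If $\omega=\pm1$, there is one more relation. Let $W=\im\Phi(\theta)$, taken entrywise. By Lemma~\ref{lem:M} iii), $W=O(s)$ and $\theta\Phi'=\ii W+O(s^2)$. Since $v^TPv=f^T\bar\Phi v=f^T\Phi v-2\ii f^TWv$, and since $E$ is real and positive,
\begin{equation}\label{eq:k3}
v^TPv=y^TEy-2\ii f^TWv+o(q),\qquad|y^TEy|\le q .
\end{equation}
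Let $j=\min\cK$. We distinguish three cases. The last two leave an exceptional configuration in dimension four, which is treated at the end.

\medskip\noindent\emph{Case 1: $j\le2p$.}
Here $p\ge1$ and $s^{2p}\lesssim b=o(\rho^p)$. So $s^2=o(\rho)$, and $bs^2=o(q)$. It follows that $s\sqrt{bq}=o(q)$, and that $s^k=o(q)$ for $k\ge j+2$. Now \eqref{eq:k1} and \eqref{eq:k2} become
\[
\sigma_j+\sigma_{j+1}=q+o(q),\qquad j\sigma_j+(j+1)\sigma_{j+1}\le o(q).
\]
Therefore
\begin{equation}\label{eq:k4}
\sigma_{j+1}\le-jq+o(q),\qquad\sigma_j\ge(j+1)q+o(q).
\end{equation}
Thus $j+1$ is a size, and $\rho b\lesssim q\lesssim s^{j+1}\lesssim sb$. Hence $\rho^j\lesssim s^j\lesssim b=o(\rho^p)$, which forces $j\ge p+1\ge2$.

Consequently $j+(j+1)>n$. So $\omega=\pm1$, and $m_j$ and $m_{j+1}$ cannot both exceed $1$. The odd one of the two sizes has even multiplicity, so the even one, say $e$, has $m_e=1$. The odd size contributes nothing to $v^TPv$, because its matrix $\Xi$ is skew-symmetric. The size $e$ contributes a number of modulus $|\sigma_e|$. By \eqref{eq:k4}, $|v^TPv|\ge2q+o(q)$. But \eqref{eq:k3} gives $|v^TPv|\le q+o(q)$, a contradiction.

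\medskip\noindent\emph{Case 2: $\cK=\{k\}$.}
By \eqref{eq:k1} and \eqref{eq:k2}, $q\lesssim bs^2$. Hence $\rho\lesssim s^2$ and $b=o(s^{2p})$. By \eqref{eq:k0},
\[
s^k\lesssim\sqrt{bq}\lesssim bs=o(s^{2p+1}),
\]
so $k\ge2p+2\ge n$. If $\Xi_k$ is definite, then \eqref{eq:k1} gives $s^k\asymp q=o(s^{2p+2})$, so $k>2p+2$. Since $km_k\le\dim\cE$, we conclude that $\omega=\pm1$, that $k$ is even, and that one of the following holds:
\begin{itemize}
\item[($\alpha$)] $m_k=1$ and $k\ge4$;
\item[($\beta$)] $m_k=2$, $k=n=2p+2$, and the real symmetric matrix $\Xi_k$ is indefinite.
\end{itemize}
We claim that, after multiplying $x$ by a phase,
\begin{equation}\label{eq:k5}
\re v^TPv=\langle Pv,v\rangle,\qquad s\sqrt{bq}\,|v-\bar v|=o(q).
\end{equation}
In case ($\alpha$) it suffices to make $v$ real. In case ($\beta$), a fixed real change of the basis $Z_k$ gives $\Xi_k=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Write $v=(v^{(1)},v^{(2)})$. By symmetry we may assume $v^{(1)}\ge|v^{(2)}|$. Then $v^TPv=2s^kv^{(1)}v^{(2)}$, whose real part is $\langle Pv,v\rangle$. By \eqref{eq:k3}, $s^k|v^{(2)}|\lesssim q+s\sqrt{bq}\lesssim s\sqrt{bq}$. Hence $s\sqrt{bq}\,|v^{(2)}|\lesssim bs^{2-k}q=o(q)$, which proves \eqref{eq:k5}.

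Put $\zeta=\langle\ii Wv,f\rangle$, so that $\bar\zeta=-\ii f^TW\bar v$. Taking real parts in \eqref{eq:k3}, and using \eqref{eq:k1} and \eqref{eq:k5}, we obtain $2\re\zeta\le2q+o(q)$. On the other hand, \eqref{eq:k2} gives
\[
kq\le2\re\zeta+O\big(s^2\sqrt{bq}\big)+o(q).
\]
If $k\ge4$, it follows that $q\lesssim bs^4$. Hence $\rho\lesssim s^4$ and $b=o(s^{4p})$. In case ($\alpha$) we get $s^k\asymp q=o(s^{4p+4})$, although $k\le2n\le4p+4$. In case ($\beta$) we get $s^k\lesssim\sqrt{bq}\lesssim bs^2=o(s^{2p+2})$, although $k=2p+2$. Only ($\beta$) with $k=n=2$ remains.

\medskip\noindent\emph{Case 3: $j\ge2p+1$, and $\cK$ contains a size $k>j$.}
From $j\ge n-1$ and $j+k\le2n$ we get $j=n-1=2p+1$ and $k\ge n$. So $\omega=\pm1$. Since $j$ is odd, $m_j\ge2$, and $2j+k\le2n$ forces $n=2$. The Jordan blocks then have sizes $2,1,1$.

\medskip\noindent\emph{The exceptional configurations.}
In both remaining situations, $n=2$, $\omega=\pm1$, $\cE=\CC^4$, $N^2=0$, and $\Xi_2$ has at most one negative eigenvalue. The real symmetric matrix $H_0=GN$ is congruent to $\Xi_2\oplus0$, and $R(H_0)=1+\ii N=\omega\gamma_0$. For $0\le\tau\le1$, write $R(\tau E)R(H_0)=R(H_\tau)$. Applying \eqref{eq:cayley} to both sides shows that $dH_\tau/d\tau>0$. So $H_1>H_0$.

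The equation $R(H_1)x=e^{\ii\theta}x$ means that $H_1x=2\tan(\theta/2)Gx$. Hence $x^*H_1x\le0$. Also $x^TH_1x=0$, because $G^T=-G$. Therefore $H_1\le0$ on the span of $\re x$ and $\im x$. This span is a plane, since $e^{\ii\theta}$ is not real. So $H_0$ is negative definite on a plane, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:KL} a) from Lemma~\ref{lem:key}}
For small $t>0$, write $\gamma(t)=R(E)\gamma_0$. By Lemma~\ref{lem:EB}, $E>0$ and $\|E\|\kappa(E)^p\to0$. Lemmas~\ref{lem:red} and~\ref{lem:key} show that no angle vanishes, and that the eigenvalues with real angles are semi-simple and have the stated Krein types.

To count them, let $\cK$ contain all sizes and fix a small $\delta>0$. For small $t$, the Hermitian matrix $P(\theta)-Q(\theta)$ is defined on $[-\delta,\delta]$. It is negative definite at $0$, and it has the inertia of $P(\pm\delta)$ at $\pm\delta$. At a real angle, $\theta(P-Q)'$ is positive definite on $\ker(P-Q)$, by \eqref{eq:krein} and Lemma~\ref{lem:key}. So, when $|\theta|$ increases through an angle, $\ind_+(P-Q)$ increases by the dimension of this kernel, which is the multiplicity of the angle. The number of angles with $\pm\theta>0$ is therefore
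\[
\ind_+P(\pm\delta)=\sum_k\ind_+\big((\pm1)^kX_k\big).\tag*{\qedsymbol}
\]

\section{Proof of Theorem~\ref{thm:KL} b)}\label{sec:b}
Let $t\downarrow0$ and $\gamma(t)=R(E)\gamma_0$. Put $B=B(t)$, $b=\|B\|$ and $\rho=1/\kappa(B)$, so that $b=o(\rho^{n-1})$. Fix a size $k$, and let $\cK$ be the set of sizes $\ge k$. Put
\[
S=\Phi(0)^*B\Phi(0),\qquad Y=S^{-1/2}(\Xi_k\oplus0)S^{-1/2}.
\]
By Lemma~\ref{lem:M} ii), the non-zero eigenvalues of the Hermitian matrix $Y$ are the numbers $1/a_{k,r}$. Since $\rho b\lesssim S\lesssim b$, we have $\rho b\lesssim|a_{k,r}|\lesssim b$. Fix a small $\eta>0$ and let
\[
\Omega_k=\big\{\theta\in\CC:\min_r|1-\theta^k/a_{k,r}|<\eta\big\}.
\]
All estimates below are uniform for $\theta\in\overline{\Omega_k}$, where $s=|\theta|$ satisfies $\rho b\lesssim s^k\lesssim b$.

We first separate the different sizes. If $l<l'$ are sizes, then $l\le n-1$. No sequence can satisfy both $\rho b\lesssim s^{l'}$ and $s^l\lesssim b$. Indeed, this would give $\rho\lesssim s$, and then $\rho^{n-1}\le\rho^l\lesssim b$. Hence, for sizes $l$,
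\begin{equation}\label{eq:sep}
b=o(s^l)\quad\text{if }l<k,\qquad s^l=o(\rho b)\quad\text{if }l>k .
\end{equation}
In particular, the sets $\Omega_k$ are disjoint for small $t$. By \eqref{eq:sep}, \eqref{eq:M0} and Lemma~\ref{lem:EB},
\begin{equation}\label{eq:b1}
S^{-1/2}PS^{-1/2}=\theta^kY+o(1),\qquad(E^{-1}-M_0)^{-1}=B^{1/2}(1+o(1))B^{1/2}.
\end{equation}

Next, put $\Psi(\theta)=B^{1/2}\Phi(\theta)S^{-1/2}$. Then $\Psi(0)^*\Psi(0)=1$ and $\|\Psi(\theta)-\Psi(0)\|^2\lesssim bs^2\|S^{-1}\|$. We check that $\Psi(\theta)-\Psi(0)=o(1)$.
\begin{itemize}
\item If $k\le2n-2$, then $s^{2n-2}\lesssim b=o(\rho^{n-1})$. So $bs^2\|S^{-1}\|\lesssim s^2/\rho\to0$.
\item If $k=2n$, then $S$ is a scalar and $S\asymp s^{2n}\gtrsim\rho b$. So $(bs^2/S)^n\asymp b^nS^{1-n}\lesssim b\rho^{1-n}\to0$.
\item If $k=2n-1$, then $n=1$, because an odd size is at most $n$. In this case $\Phi$ is constant.
\end{itemize}
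Together with \eqref{eq:b1}, this gives
\[
S^{-1/2}(Q-P)S^{-1/2}=1-\theta^kY+Z(\theta),
\]
where $Z$ is holomorphic near $\overline{\Omega_k}$ and $Z=o(1)$. Since $Y$ is Hermitian, $\|(1-\theta^kY)^{-1}\|\le1/\eta$ on $\partial\Omega_k$. So, for small $t$ and $0\le\tau\le1$, the function $\det(1-\theta^kY+\tau Z)$ has no zero on $\partial\Omega_k$. By Lemma~\ref{lem:red}, each component of $\Omega_k$ contains as many angles as points $z_{k,r,l}$, with multiplicities.

Summing over $k$, we have found all $\sum_kkm_k$ angles. The set $\Omega_k$ is covered by at most $2n$ disks with centers $z_{k,r,l}$ and radii $O(\eta)|z_{k,r,l}|$. So the ratio of two points in the same component is $1+O(\eta)$. For each $t$, choose a labelling which minimizes $\max|\theta_{k,r,l}/z_{k,r,l}-1|$. As $\eta$ is arbitrary, \eqref{eq:star} follows.

The argument of each $z_{k,r,l}$ is a multiple of $\pi/k$. Hence, for small $t$, an angle with $\pm\theta>0$ is matched with a root with $\pm z>0$. By Sylvester's law of inertia, there are $\sum_k\ind_+((\pm1)^kX_k)$ such roots. Since $p_n\le n-1$, part a) applies and gives equally many such angles. So every real root is matched with a real angle. \qed

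\section{Proof of Theorem~\ref{thm:ekeland} and Theorem~\ref{thm:KL} c)}\label{sec:sharp}
Theorem~\ref{thm:ekeland} a) follows by applying Theorem~\ref{thm:KL} a) to each eigenvalue of $\gamma(t_0)$ on $U$. By \eqref{eq:holder}, this also proves that the condition in Theorem~\ref{thm:ekeland} b) is sufficient. It remains to construct the counterexamples.

\subsection{Two auxiliary lemmas}
\begin{lemma}\label{lem:path}
Let $p\ge1$, $\Lambda\ge1$ and $\liminf_{K\to\infty}\psi(K)/K^p=0$. For small $\varepsilon>0$, let $E_\varepsilon$ be real symmetric matrices with $c\varepsilon^{p+1}\le E_\varepsilon\le C\varepsilon^p$, where $c,C>0$. Then there are a sequence $\varepsilon_j\to0$ and a smooth path $E(t)$, $t\in\R$, with $\sup\|E\|$ as small as we wish, such that $E(0)=0$, $E(2^{-j})=E_{\varepsilon_j}$, $E'(t)>0$ for $t\ne0$, and
\[
\int_\R\|E'\|\,\psi\big(\Lambda\kappa(E')\big)\,dt<\infty .
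\]
\end{lemma}
\begin{proof}
Choose small numbers $\varepsilon_1>\varepsilon_2>\cdots$ with
\[
C\varepsilon_{j+1}^p\le c\varepsilon_j^{p+1}/3,\qquad\varepsilon_j^p\,\psi\big(3\Lambda C/(c\varepsilon_j)\big)\le2^{-j^2}.
\]
Take a uniformly small smooth function $g$ with $g(0)=0$, $g'(t)>0$ for $t\ne0$, and $g(2^{-j})\le c\varepsilon_j^{p+1}/3$. (For $g'$ one can use a sum of bump functions with rapidly decreasing coefficients.) The matrices
\[
\Delta_j=E_{\varepsilon_j}-E_{\varepsilon_{j+1}}-g(2^{-j})+g(2^{-j-1})
\]
satisfy $c\varepsilon_j^{p+1}/3\le\Delta_j\le C\varepsilon_j^p$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
\[
E(t)=g(t)+\sum_{j\ge1}\chi(2^jt)\Delta_j .
\]
This path is smooth because $\|\Delta_j\|\le C2^{-j^2}$, and it takes the required values. On $[2^{-j-1},2^{-j}]$ we have $\kappa(E')\le\kappa(\Delta_j)\le3C/(c\varepsilon_j)$ and $\int\|E'\|\lesssim\varepsilon_j^p$. Elsewhere $E'=g'$. So the integral converges.
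\end{proof}

\begin{lemma}\label{lem:real}
Let $\Gamma$ be an invertible Hermitian $n\times n$ matrix. There is an invertible matrix $\Theta$ such that, for each Hermitian $n\times n$ matrix $h$, the equation $\Theta^*\hat h\Theta=h\oplus\bar h$ defines a real symmetric matrix $\hat h$ with the following properties.
\begin{itemize}
\item[i)] If $\Gamma^{-1}h$ is nilpotent, then $R$ is defined near $\hat h$.
\item[ii)] Suppose that $hv=\lambda\Gamma v$ with $\lambda\in\R$, $v\ne0$ and $\langle\Gamma v,v\rangle=0$. Then $R(\hat h)$, if defined, has a Krein indefinite eigenvalue.
\end{itemize}
\end{lemma}
\begin{proof}
The vectors $e_j\pm\ii e_{n+j}$ are mutually orthogonal eigenvectors of $G$ with eigenvalues $\pm1$. Choose one sign for each $j$ according to the inertia of $\Gamma$. A suitable basis of the span of the chosen vectors gives a matrix $\Theta_1$ such that $\Theta=(\Theta_1,\bar\Theta_1)$ satisfies $\Theta^*G\Theta=\Gamma\oplus(-\bar\Gamma)$. Complex conjugation of the defining equation shows that $\hat h$ is real. The matrix $G\hat h$ is similar to $\Gamma^{-1}h\oplus(-\overline{\Gamma^{-1}h})$, which gives i). In ii), $\Theta_1v$ is an isotropic eigenvector of $R(\hat h)$ with eigenvalue $(2+\ii\lambda)/(2-\ii\lambda)\in U$.
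\end{proof}

\subsection{Accumulation of Krein indefinite eigenvalues}
Let $p=p_n$ and $\liminf\psi(K)/K^p=0$, so that $p\ge1$. We produce the cancellation between the sizes $p$ and $p+1$ suggested by Case~1 of Section~\ref{sec:a}.

Let $\Gamma_k$ be the $k\times k$ matrix with ones on the antidiagonal and zeros elsewhere. Let $N_k$ be the upper triangular nilpotent Jordan block, and let $\phi_k=(1,\varepsilon,\dots,\varepsilon^{k-1})^T$. Then $\Gamma_kN_k$ is symmetric, and
\[
\Gamma_k(\varepsilon-N_k)\phi_k=\varepsilon^ke_1,\qquad\langle\Gamma_k\phi_k,\phi_k\rangle=k\varepsilon^{k-1}.
\]
With $\beta=\sqrt{(p+1)/p}$, put
\[
\Gamma=(-\Gamma_{p+1})\oplus\Gamma_p,\qquad h_0=\Gamma(N_{p+1}\oplus N_p),\qquad v=\phi_{p+1}\oplus\beta\sqrt\varepsilon\,\phi_p .
\]
If $n=2p+2$, we append a diagonal entry $1$ to $\Gamma$ and zeros to $h_0$ and $v$. Then $\langle\Gamma v,v\rangle=0$. The vector $f=(\varepsilon\Gamma-h_0)v=(-\varepsilon^{p+1}e_1)\oplus\beta\varepsilon^{p+1/2}e_1$ satisfies
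\[
q:=\langle f,v\rangle=\varepsilon^{p+1}/p,\qquad|f|^2/q\asymp\varepsilon^p .
\]
Let $\Pi_v$ be the orthogonal projection onto $v^\perp$, and put $d_\varepsilon=q^{-1}ff^*+\varepsilon^p\Pi_v$. Then $(h_0+d_\varepsilon)v=\varepsilon\Gamma v$ and $d_\varepsilon\lesssim\varepsilon^p$. For $z=\alpha v+w$ with $w\perp v$, we have $\alpha q=\langle z,f\rangle-\langle w,f\rangle$. Hence
\[
q|\alpha|^2+\varepsilon^p|w|^2\lesssim q^{-1}|\langle z,f\rangle|^2+\varepsilon^p|w|^2=\langle d_\varepsilon z,z\rangle,
\]
and so $d_\varepsilon\gtrsim\varepsilon^{p+1}$.

Apply Lemma~\ref{lem:path} to $E_\varepsilon=\hat d_\varepsilon$, and put $\gamma(t)=R(\hat h_0+E(t))$. By \eqref{eq:cayley}, the corresponding $A$ is smooth, and positive definite for $t\ne0$. Moreover, $\|A\|\lesssim\|E'\|$ and $\kappa(A)\le\Lambda\kappa(E')$ with $\Lambda$ depending only on $\hat h_0$. With this choice of $\Lambda$ in Lemma~\ref{lem:path}, $(I_\psi)$ holds. By Lemma~\ref{lem:real}, $D$ contains all the points $2^{-j}$, and hence also $0$. This completes the proof of Theorem~\ref{thm:ekeland}. \qed

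\subsection{Failure of the asymptotics}
Let $\liminf\psi(K)/K^{n-1}=0$, so that $n\ge2$. Let $\gamma_0\in\Sp(2n,\R)$ be unipotent with a single Jordan block. (For instance, take the action of a non-trivial unipotent element of $\mathrm{SL}(2,\R)$ on binary forms of degree $2n-1$.) With $\cK=\{2n\}$, the proof of Lemma~\ref{lem:M} gives $\Phi(\theta)=u_0+\ii\theta u_1+O(\theta^2)$, where $u_0$ and $u_1$ are real and linearly independent. Let $\Pi_0$ be the orthogonal projection onto $u_0^\perp$, and put
\[
E_\varepsilon=\varepsilon^n+\varepsilon^{n-1}\Pi_0 .
\]
For $E=E_\varepsilon$ we have $(E^{-1}-M_0)^{-1}=E^{1/2}(1+o(1))E^{1/2}$. Therefore, locally uniformly in $z\in\CC$,
\[
\varepsilon^{-n}(P-Q)(\sqrt\varepsilon z)\longrightarrow\Xi_{2n}z^{2n}-|\Pi_0u_1|^2z^2-|u_0|^2 .
\]
So the $2n$ angles of $R(E_\varepsilon)\gamma_0$, divided by $\sqrt\varepsilon$, converge to the roots of this polynomial. Its coefficient of $z^2$ is not zero. Hence, along any sequence $\varepsilon\to0$, the angles cannot be asymptotic to the $2n$-th roots of a single number. Apply Lemma~\ref{lem:path} with $p=n-1$ and put $\gamma(t)=R(E(t))\gamma_0$. As before $(I_\psi)$ holds, and \eqref{eq:star} fails along $t=2^{-j}$. This proves Theorem~\ref{thm:KL} c). \qed

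\section{Proof of Theorem~\ref{thm:size}}\label{sec:size}
\subsection{Upper bounds}
At a Lebesgue point $t_0$ of $A$ with $A(t_0)>0$, we have $B(t)/(t-t_0)\to A(t_0)$, so $(C_{p_n})$ holds. By Theorem~\ref{thm:ekeland} a), only countably many such points lie in $D$. Hence the closed set $D$ has measure zero.

For part a) we use the following theorem of Kurdyka and Parusi\'nski \cite{KP}.
\begin{quote}\itshape
For each $d$ there is a constant $\ell(d)$ with the following property. Every semialgebraic subset of $\R^d\times\R^m$ is a finite union of sets $F$ such that any two points $\xi,\xi'$ of any fiber $F_u\subset\R^d$, $u\in\R^m$, are joined in $F_u$ by a piecewise smooth arc of length at most $\ell(d)|\xi-\xi'|$.
\end{quote}
After cutting $I$ into subintervals, we may assume that $\int_I\|A\|\le1/3$. Let $\gamma_0$ now denote the value of $\gamma$ at the left endpoint. By \eqref{eq:cayley}, $\gamma(t)=R(E(t))\gamma_0$ on $I$, with $\|E\|\le1$ and $\kappa(E')\le9K$. So each increment $\Delta=E(t_2)-E(t_1)$, $t_1<t_2$, is positive definite with $\kappa(\Delta)\le9K$.

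Put $\varepsilon=K^{-1/2}$ and fix a unit vector $y_0\in\CC^{2n}$. For a real symmetric matrix $X$, let $\|X\|_*$ be the Euclidean norm of
\[
\iota(X)=\big(\langle Xy_0,y_0\rangle,\ \varepsilon Xy_0,\ \varepsilon^2X\big).
\]
For an increment we have $\|\Delta\|\le9K\langle\Delta y_0,y_0\rangle$ and $|\Delta y_0|^2\le\|\Delta\|\langle\Delta y_0,y_0\rangle$. Hence
\begin{equation}\label{eq:cone}
\|\Delta\|_*\le c_n'\langle\Delta y_0,y_0\rangle,
\end{equation}
where $c_n'$ depends only on $n$.

Let $0<\eta<1$. Let $\Sigma$ be the set of symmetric $X$ with $\|X\|\le1$ for which there are $\mu\in U$ and $y\in\CC^{2n}$ such that $|y-y_0|\le\eta\varepsilon$ and $x=(1+\frac12JX)y$ is an isotropic eigenvector of $R(X)\gamma_0$ with eigenvalue $\mu$. The sets $\iota(\Sigma)$ form a single semialgebraic family with parameters $(\gamma_0,y_0,\varepsilon,\eta)$. Choose $(y,\mu)$ as a semialgebraic function on its total space. Partition this space into finitely many semialgebraic $C^1$ manifolds on which the function is $C^1$, and apply the quoted theorem to each of them. Thus $\Sigma$ splits into a number of pieces bounded in terms of $n$. Two points $X_1,X_2$ of one piece are joined by an arc in $\Sigma$ of $\|\cdot\|_*$-length at most $\ell\|X_2-X_1\|_*$, along which $X$, $y$ and $\mu$ are piecewise $C^1$. Here $\ell$ depends only on $n$.

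Along such an arc, differentiate $R(X)\gamma_0x=\mu x$ and take the Krein product with $x$. By \eqref{eq:cayley}, this gives $\ii\mu\langle X'y,y\rangle=\mu'(x,x)_G=0$. Therefore
\[
|\langle X'y_0,y_0\rangle|\le2\eta\varepsilon|X'y_0|+\eta^2\varepsilon^2\|X'\|\le3\eta\|X'\|_* .
\]
If $E(t_1)$ and $E(t_2)$ lie in the same piece, integration yields $\langle\Delta y_0,y_0\rangle\le3\eta\ell\|\Delta\|_*$. Fix $\eta<1/(3\ell c_n')$. Then this contradicts \eqref{eq:cone}, so the path $E(t)$ meets each piece at most once.

Unit vectors of $\CC^{2n}$ modulo phases form a compact manifold of dimension $4n-2$. Hence $O(\varepsilon^{2-4n})=O(K^{2n-1})$ choices of $y_0$ give sets $\Sigma$ which contain $E(t)$ for all $t\in D\cap I$. This proves the bound in a). \qed

\subsection{Lower bounds}
Let $n\ge3$. We first construct a non-decreasing path with a Krein indefinite eigenvalue at all times. For $|\tau|\le1$, put
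\[
v=(1,\tau,-\tau^2/2)^T,\qquad u=\Gamma_3v,\qquad w=du/d\tau=(-\tau,1,0)^T,
\]
\[
h(\tau)=\begin{bmatrix}\tau^3&-3\tau^2/2&0\\-3\tau^2/2&3\tau&1\\0&1&0\end{bmatrix}+\tau uu^T .
\]
Direct calculation gives
\[
\langle\Gamma_3v,v\rangle=0,\qquad hv=\tau\Gamma_3v,\qquad h'=(u+\tau w)(u+\tau w)^T+(3-\tau^2)ww^T .
\]
For $z\in\CC^3$, the quadratic polynomial $g(\tau)=u^Tz$ satisfies $|g|+|g'|+|g''|\asymp|z|$, and $\langle h'z,z\rangle\asymp|g|^2+|g'|^2$. So the increment $\Delta$ of $h$ over an interval of length $\delta$ satisfies
\begin{equation}\label{eq:chord}
\delta^3\lesssim\Delta\lesssim\delta .
\end{equation}
Replace $\Gamma_3$ by $\Gamma=\Gamma_3\oplus\Id_{n-3}$ and $h$ by $h\oplus\tau\Id_{n-3}$. This preserves \eqref{eq:chord}, and $\Gamma^{-1}h(0)$ is nilpotent. By Lemma~\ref{lem:real}, for some $\tau_0>0$ the map $R$ is defined on the convex hull of $\hat h([-\tau_0,\tau_0])$, and each $R(\hat h(\tau))$ with $|\tau|\le\tau_0$ has a Krein indefinite eigenvalue.

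Let $F\subset[-\tau_0,\tau_0]$ be a closed null set containing $\pm\tau_0$. Let $H$ agree with $\hat h$ on $F$ and interpolate it affinely on each complementary interval. Then $H$ is Lipschitz, and $H'>0$ outside $F$ by \eqref{eq:chord}. So $\gamma=R(H)$ solves \eqref{eq:ode} on $[-\tau_0,\tau_0]$ with a bounded $A$ which is positive definite almost everywhere, and $F\subset D$. The change of time $\tau=\tau_0\tanh t$ gives the last assertion of b). If $F$ consists of $m$ equally spaced points, then \eqref{eq:chord} gives $\kappa(A)\lesssim m^2$, while $\int\|A\|\lesssim1$. This proves the last assertion of a). \qed

\appendix
\section{Appendix: a change of frame}
The next lemma is proved by the separation argument familiar from the Kalman--Yakubovich--Popov lemma; compare \cite{BV}.

\begin{lemma}\label{lem:frame}
Assume \eqref{eq:clw}. There is a real symmetric matrix $Y$ such that $\tilde\gamma(t)=e^{tJY}\gamma(t)e^{-tJY}$ solves \eqref{eq:ode} with a continuous $\tilde A$ satisfying $\tilde A(0)>0$. The forms $\tilde A(0)$ and $A(0)$ agree on $\ker(\omega-\gamma(0))$ for each $\omega\in U$.
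\end{lemma}
\begin{proof}
With $\gamma_0=\gamma(0)$, we have
\[
\tilde A(0)=A(0)+Y-(\gamma_0^{-1})^TY\gamma_0^{-1},
\]
which gives the last assertion. Suppose that no matrix of this form is positive definite. By the separation theorem, there is a real $Z\ge0$, $Z\ne0$, with $\tr(ZA(0))\le0$ and $\gamma_0Z\gamma_0^T=Z$. Write $Z=WW^T$ with $W$ injective. Then $\gamma_0W=WO$ for an orthogonal matrix $O$. Diagonalizing $O$ unitarily, we get $Z=\sum_jx_jx_j^*$, where the $x_j$ are eigenvectors of $\gamma_0$ with eigenvalues on $U$. By \eqref{eq:clw}, $\tr(ZA(0))>0$, which is a contradiction.
\end{proof}

\end{document}
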